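\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\frakC{\mathfrak{C}}
\def\frakF{\mathfrak{F}}
\def\frakH{\mathfrak{H}}
\def\eps{\varepsilon}

\begin{document}

\title[Random generation of $\SL(n,q)$]{Random generation of $\SL(n,q)$ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
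We give a short proof that two random elements of $\SL(n,q)$ fail to generate the group with probability at most
\[
  \exp(-(2-o(1))\sqrt{n\log n\log q}).
\]
This contains the classification-free bound of Eberhard and Virchow. Their argument uses the character estimates of Larsen, Shalev, and Tiep and a theorem of Cameron and Kantor on collineation groups. Ours needs neither. The main new step is a character bound which comes from Schur's lemma and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Two random elements of a large finite simple group are very likely to generate it. Dixon~\cite{dixon} conjectured this and settled the alternating case. The groups of Lie type were treated by Kantor and Lubotzky~\cite{KL} and by Liebeck and Shalev~\cite{LS95}, using the classification of finite simple groups (CFSG).

For $\SL(n,q)$ with $n$ and $q$ unrestricted, the first proof avoiding CFSG is due to Eberhard and Virchow~\cite[Theorem~1.1]{EV}. They bound the probability of failure by
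\begin{equation}\label{EV-bound}
  e^{-c\sqrt n\log q}+e^{-(2-o(1))\sqrt{n\log n\log q}}.
\end{equation}
Eberhard and Jezernik~\cite{EJ} later obtained CFSG-free generation and diameter bounds for classical groups of high rank, but these require at least three generators. We know of no other CFSG-free treatment of two generators that covers all $n$ and $q$.

In this note we prove the following by a much simpler argument.

\begin{theorem}\label{main}
If $\pi$ and $\sigma$ are independent uniformly random elements of $\SL(n,q)$, $n\geq2$, then as $q^n\to\infty$
\[
  \P(\langle\pi,\sigma\rangle\neq\SL(n,q))\leq e^{-(2-o(1))\sqrt{n\log n\log q}}.
\]
\end{theorem}

Thus the first term of \eqref{EV-bound}, which is the larger one when $q$ is fixed, can be deleted. One could also delete it by inserting the more recent character bounds of Larsen and Tiep~\cite{LT} into \cite{EV}, and with CFSG the probability is known to be of order $q^{1-n}$~\cite{LS96}. Our point is how little the proof needs. For $n\geq3$ we use only basic character theory, linear algebra, and elementary number theory. For $n=2$ we quote Dickson's list of subgroups, as is done in \cite{EV}.

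We keep the plan of \cite{EV}: a second moment argument shows that the coset $\pi\langle\sigma\rangle$ meets any given large union of conjugacy classes, and no proper subgroup meets all of a few well-chosen such unions. Each of the three substantial steps in that plan is replaced.

\begin{enumerate}
\item \emph{Orders.} The longest part of \cite{EV} estimates the average of $1/\ord g$ over four families of groups. It goes through canonical forms, a centralizer bound of Fulman and Guralnick~\cite{FG}, and a lemma on random permutations. We follow a single vector under $\sigma$, which leaves just one count of polynomials (Lemma~\ref{orders}).

\item \emph{Characters.} In place of the Larsen--Shalev--Tiep theorem~\cite{LST} we prove directly that, for $n\geq 3$, every nontrivial irreducible character satisfies
\[
  |\chi(g)|/\chi(1)\leq 2q^{1-n/2}+\beta(g),
\]
where $\beta(g)$ is the proportion of $2$-dimensional subspaces of $\F_q^n$ containing an eigenvector of $g$ (Theorem~\ref{character}).

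\item \emph{Generation.} A congruence takes the place of the Gauss sums in \cite{EV}. We then exhibit a transvection, which makes the Cameron--Kantor classification~\cite{CK} unnecessary (Lemma~\ref{generation}).
\end{enumerate}

\subsection{Notation}

Put $V=\F_q^n$ and
\[
  \Lambda=\sqrt{n\log n\log q},\qquad N_k=\frac{q^k-1}{q-1}.
\]
\emph{Points} and \emph{planes} are subspaces of $V$ of dimension $1$ and $2$. There are $N_n$ points and $N_nN_{n-1}/(q+1)$ planes. For $v\in V$ and $\theta\in V^*$ with $\theta(v)=0$, let
\[
  t_{v,\theta}\colon x\mapsto x+\theta(x)v.
\]
Unless it is the identity, this map is a \emph{transvection} with \emph{centre} $\langle v\rangle$. The transvections generate $\SL(n,q)$, and $gt_{v,\theta}g^{-1}=t_{gv,\theta g^{-1}}$.

For an element $g$ of a nontrivial finite group, $R(g)$ is the maximum of $|\chi(g)|/\chi(1)$ over the nontrivial irreducible characters $\chi$.

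Constants implied by $O$ and $\ll$ depend only on their subscripts, and $o(1)$ refers to $q^n\to\infty$ unless we name another limit. We use the standard estimates $\tau(m)\ll_\eps m^\eps$ and $\varphi(m)\gg m/\log (2m)$ for the number of divisors and for Euler's function~\cite[Chapter~XVIII]{HW}.

\section{The second moment on a coset}

The following lemma is a form of the ``$\pi\sigma^i$ trick'' of Babai, Beals, and Seress~\cite{BBS}. It is a variant of \cite[Theorem~2.1]{EV}.

\begin{lemma}\label{coset}
Let $K$ be a subgroup of a nontrivial finite group $G$, and let $\frakC\subset G$ be a union of conjugacy classes of density $\mu>0$. For uniformly random $\pi\in G$,
\[
  \P(\pi K\cap\frakC=\emptyset)\leq\mu^{-1}\,\E_{g\in K}R(g).
\]
\end{lemma}

\begin{proof}
Write $F=1_\frakC-\mu=\sum_{\chi\neq1}a_\chi\chi$, so that $\sum|a_\chi|^2=\mu(1-\mu)$. Let $Y=\E_{g\in K}F(\pi g)$. The orthogonality relations give
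\[
  \E Y^2=\E_{g\in K}\E_\pi F(\pi g)F(\pi)
  =\E_{g\in K}\sum_{\chi\neq1}|a_\chi|^2\frac{\chi(g)}{\chi(1)}
  \leq\mu\,\E_{g\in K}R(g).
\]
If $\pi K$ misses $\frakC$ then $Y^2=\mu^2$, so Markov's inequality finishes the proof.
\end{proof}

We will take $K=\langle\sigma\rangle$. In Section~\ref{sec:characters} the resulting average of $R$ is reduced to a sum over polynomials, which we estimate first.

\section{The average of \texorpdfstring{$1/\ord f$}{1/ord f} over polynomials}

Let $\frakF_k$ be the set of all monic $f\in\F_q[X]$ of degree $k$ with $f(0)\neq0$. For $f\in\frakF_k$ let $\ord f$ be the order of $X$ in $(\F_q[X]/(f))^\times/\F_q^\times$. Thus $\ord f$ divides $i$ exactly when $f$ divides $X^i-c$ for some $c\in\F_q$. Define
\[
  \eta_k=q^{-k}\sum_{f\in\frakF_k}\frac1{\ord f}\leq1.
\]

\begin{lemma}\label{orders}
\leavevmode
\begin{enumerate}
\item[(a)] For $k\geq2$ we have $\eta_k\ll k^2q^{-1/2}$.
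\item[(b)] As $k\to\infty$ we have $\eta_k\leq e^{-(2-o(1))\sqrt{k\log k\log q}}$, uniformly in $q$.
\end{enumerate}
\end{lemma}

Large irreducible factors usually force a large order, while polynomials without large factors are rare. The idea of isolating the top few degrees and treating the rest by a generating function is taken from \cite[Section~3.4]{EV}.

\begin{proof}
Let $i$ be uniformly random in $\{1,\dots,(q^k)!\}$. Then $q^k\eta_k$ is the expected number of $f\in\frakF_k$ dividing some $X^i-c$.

Say that $f$ has \emph{type} $(d_1,d_2)$ if $d_1>d_2$ are the two largest distinct degrees of its irreducible factors, with $d_2=0$ if only one degree occurs. There are at most $k^2$ types. Fix one, and put
\[
  l=\max(d_1,2d_2),\qquad m=k-d_1-d_2,\qquad D=\{1,\dots,d_2\}\cup\{d_1\}.
\]
Note that $m\geq k-3l/2$. A polynomial of this type can be written as $f_1f_2h$. Here $f_j$ is monic irreducible of degree $d_j$ (or $f_2=1$ if $d_2=0$), and $h$ lies in the set $\frakH$ of monic polynomials of degree $m$ whose irreducible factors have degrees in $D$.

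Given $i$ and $h$, the condition $h\mid X^i-c$ leaves at most $\kappa$ values of $c$, where $\kappa=1$ if $m>0$ and $\kappa=q$ if $m=0$. Put $a_j=q^{d_j}-1$ (or $a_2=1$ if $d_2=0$). Given $c$, there are at most $\gcd(i,a_j)$ choices for $f_j$, since its roots solve $x^i=c$ in a cyclic group of order $a_j$. Now
\[
  \E\bigl[\gcd(i,a_1)\gcd(i,a_2)\bigr]
  \leq\sum_{s\mid a_1,\ t\mid a_2}\frac{st}{\lcm(s,t)}
  \leq\tau(a_1)\tau(a_2)\gcd(a_1,a_2).
\]
We have $\tau(a_1)\tau(a_2)\ll_\eps q^{\eps l}$ and
\[
  \gcd(a_1,a_2)\leq q^{\min(d_2,\,d_1-d_2)}=q^{d_1+d_2-l},
\]
because $\gcd(a_1,a_2)=q^{\gcd(d_1,d_2)}-1$ when $d_2>0$. So the contribution of our type to $\eta_k$ is
\begin{equation}\label{type}
  \ll_\eps\kappa\,q^{-(1-\eps)l}\,|\frakH|/q^m.
\end{equation}
If $\kappa=q$ then $l\geq2k/3$, and in particular $l\geq2$ when $k\geq2$. Taking $\eps=1/4$ and using $|\frakH|\leq q^m$ proves (a).

For (b), fix $0<\eps<1/2$ and let $k$ be large in terms of $\eps$, so that $\kappa\leq q^{\eps l}$. We bound $|\frakH|$ by Rankin's trick. Set
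\[
  L=\max(l,\,2\log_q k),\qquad r=k^{(1-\eps)/L},
\]
so that $1\leq r\leq q^{1/2}$. There are at most $q^j/j$ monic irreducibles of degree $j$, and $(1-x)^{-1}\leq e^{4x}$ for $0\leq x\leq2^{-1/2}$. Therefore
\[
  |\frakH|(r/q)^m\leq\prod_{j\in D}\bigl(1-(r/q)^j\bigr)^{-q^j/j}
  \leq\exp\Bigl(4\sum_{j\in D}\frac{r^j}j\Bigr).
\]
The terms of the sum with $j\leq L/2$ total at most $k^{(1-\eps)/2}(1+\log k)\leq\sqrt k$. The only other possible term has $j=d_1\leq L$, and it is at most $2k/L$. Since $m\geq k-2L$ and $\eps\log k\geq8$, we get
\[
  |\frakH|/q^m\leq r^{2L-k}e^{4\sqrt k+8k/L}\leq k^2e^{4\sqrt k}\,k^{-(1-2\eps)k/L}.
\]
Also $q^{-l}\leq k^2q^{-L}$. Hence the expression in \eqref{type} is at most
\[
  k^4e^{4\sqrt k}\exp\Bigl(-(1-2\eps)\Bigl(L\log q+\frac{k\log k}L\Bigr)\Bigr)
  \leq k^4e^{4\sqrt k}\,e^{-(2-4\eps)\sqrt{k\log k\log q}},
\]
by the AM--GM inequality. Summing over types gives (b), as $\eps$ was arbitrary.
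\end{proof}

\section{Bounding characters}\label{sec:characters}

In this section $G=\SL(n,q)$ and $n\geq3$. Recall that $\beta(g)$ is the proportion of planes containing an eigenvector of $g$.

\begin{theorem}\label{character}
Every $g\in G$ satisfies $R(g)\leq2q^{1-n/2}+\beta(g)$.
\end{theorem}

We split a representation into eigenspaces for the transvections with a given centre, as in the classical lower bound for character degrees of Landazuri and Seitz~\cite{LaSe}. The character ratio can be computed on a random eigenspace, and $g$ usually moves that eigenspace to one nearly orthogonal to it.

\begin{proof}
Let $\rho$ be a nontrivial irreducible unitary representation with character $\chi$, and fix a nontrivial additive character $\psi$ of $\F_q$. For $v\neq0$ the group $\{t_{v,\theta}:\theta(v)=0\}$ is abelian, and its characters are $t_{v,\theta}\mapsto\psi(\theta(w))$ for $w\in V/\langle v\rangle$. Let $Q_{v,w}$ be the orthogonal projection onto the corresponding eigenspace of $\rho$. Then
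\begin{equation}\label{projections}
  \sum_{w\in V/\langle v\rangle}Q_{v,w}=I,\qquad
  \rho(h)Q_{v,w}\rho(h)^{-1}=Q_{hv,hw}\quad(h\in G).
\end{equation}

From now on $(v,w)$ ranges over linearly independent pairs in $V$. As $G$ is transitive on these, the $Q_{v,w}$ have a common rank $d$. We have $d>0$, for otherwise every transvection would act trivially. By Schur's lemma the average of $Q_{v,w}$ is the scalar $d/\chi(1)$, so
\begin{equation}\label{schur}
  \frac{\chi(g)}{\chi(1)}=\E_{v,w}\,\frac{\tr(\rho(g)Q_{v,w})}d.
\end{equation}
Write $Q=Q_{v,w}$ and $Q'=Q_{gv,gw}$. If $\xi_1,\dots,\xi_d$ is an orthonormal basis for the image of $Q$, then the $\rho(g)\xi_j$ form one for the image of $Q'$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
  \frac{|\tr(\rho(g)Q)|}d\leq\frac1d\sum_{j=1}^d\|Q\rho(g)\xi_j\|
  \leq\Bigl(\frac{\tr(QQ')}d\Bigr)^{1/2}\leq1.
\end{equation}

Suppose $n\geq4$, and call $(v,w)$ \emph{good} if $v,w,gv,gw$ are linearly independent. For a good pair, choose $\theta$ with $\theta(w)=1$ that vanishes on $v,gv,gw$, and let $U$ be a complement to $\langle v\rangle$ in $\ker\theta$. For $u\in U$, conjugation by $\rho(t_{u,\theta})$ fixes $Q'$ and carries $Q$ to $Q_{v,w+u}$. The $q^{n-2}$ vectors $w+u$ are distinct modulo $\langle v\rangle$, so \eqref{projections} gives
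\begin{equation}\label{overlap}
  q^{n-2}\tr(QQ')=\sum_{u\in U}\tr(Q_{v,w+u}Q')\leq\tr Q'=d.
\end{equation}
By \eqref{schur}, \eqref{CS}, and \eqref{overlap},
\[
  |\chi(g)|/\chi(1)\leq q^{1-n/2}+\P((v,w)\text{ is not good}).
\]
If $(v,w)$ is not good, the plane $\langle v,w\rangle$ contains both $x$ and $gx$ for some $x\neq0$. So either it contains an eigenvector, or it is one of the at most $N_n$ planes of the form $\langle x,gx\rangle$. The latter has probability at most $(q+1)/N_{n-1}\leq q^{3-n}\leq q^{1-n/2}$. This proves the theorem for $n\geq4$.

For $n=3$, call $(v,w)$ good if $v,w,gv$ are independent. Take $\theta(w)=1$, $\theta(v)=\theta(gv)=0$, and $U=\langle gv\rangle$. Each $t_{u,\theta}$ fixes $v$ and $gv$, and fixes $gw$ modulo $\langle gv\rangle$, so \eqref{overlap} still holds. Now $v$ is an eigenvector with probability at most $\beta(g)$. For any other $v$, we have $w\in\langle v,gv\rangle$ with probability $1/(q+1)\leq q^{-1/2}$.
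\end{proof}

To average $\beta$ we expose the images of one vector in turn, as in the trajectory arguments of \cite[Section~3]{EJ}.

\begin{theorem}\label{average}
Choose $\sigma\in G$ uniformly, and then $g\in\langle\sigma\rangle$ uniformly. Then
\[
  \E R(g)\leq e^{-(2-o(1))\Lambda}.
\]
\end{theorem}

\begin{proof}
We first bound $\E\beta(g)$. The average of $\beta$ over $\langle\sigma\rangle$ depends only on the image of $\sigma$ in $\PGL(n,q)$, and $\PSL(n,q)$ has index at most $n$ in that group. So, at the cost of a factor $n$, we may take $\sigma$ uniform in $\GL(n,q)$.

Let $v$ be an independent uniform nonzero vector, and let $f_v$ be the monic polynomial of least degree with $f_v(\sigma)v=0$. Let $f\in\frakF_k$, where $1\leq k\leq n$. The event $f_v=f$ requires $v,\dots,\sigma^{k-1}v$ to be linearly independent, and then prescribes $\sigma^kv$. Given these independent vectors, $\sigma^kv$ is uniform outside the span of $\sigma v,\dots,\sigma^{k-1}v$. Hence
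\[
  \P(f_v=f)\leq(q^n-q^{k-1})^{-1}\leq2q^{-n}.
\]
Moreover $\sigma^iv\in\langle v\rangle$ exactly when $\ord f_v$ divides $i$. Therefore
\[
  p_k:=\P(gv\in\langle v\rangle,\ \deg f_v=k)\leq2q^{k-n}\eta_k.
\]

The probability that $g$ is scalar is at most $p_1+\dots+p_n$. If $g$ is not scalar then its eigenspaces are proper $\sigma$-invariant subspaces, so each of its eigenvectors $v$ has $\deg f_v<n$. A union bound over the $q+1$ points of a plane now gives
\[
  \E\beta(g)\leq\sum_{k\leq n}p_k+(q+1)\sum_{k<n}p_k.
\]
Returning to $\sigma\in G$ and applying Theorem~\ref{character}, we obtain
\begin{equation}\label{total}
  \E R(g)\ll n\Bigl(q^{1-n/2}+\eta_n+\sum_{k=1}^{n-1}q^{k+1-n}\eta_k\Bigr).
\end{equation}

By passing to subsequences we may assume that $n$ is fixed or that $n\to\infty$. If $n$ is fixed, apply Lemma~\ref{orders}(a) to $\eta_n$ and $\eta_{n-1}$, and use $\eta_k\leq1$ elsewhere. Then \eqref{total} is $O_n(q^{-1/2})$, which suffices because $\Lambda=o(\log q)$. If $n\to\infty$, Lemma~\ref{orders}(b) gives $\eta_k\leq e^{-(2-o(1))\Lambda}$ for $n-n^{2/3}\leq k\leq n$. Every other term in the bracket is eventually at most $q^{1-n^{2/3}}\leq e^{-2\Lambda}$, and powers of $n$ are $e^{o(\Lambda)}$.
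\end{proof}

\section{Three sets that force generation}

Let $G=\SL(n,q)$, where $n\geq3$ and $(n,q)\neq(3,2),(3,4)$. We regard $\alpha\in\F_{q^k}^\times$ as an $\F_q$-linear map of $\F_{q^k}$, with determinant $\alpha^{N_k}$. If $k\geq2$ and $\alpha$ has order at least $N_k$, then $\alpha$ lies in no proper subfield of $\F_{q^k}$, because $N_k>q^{k/2}$.

Let $\frakC_1,\frakC_2,\frakC_3\subset G$ consist of the $\GL(n,q)$-conjugates of the following elements, respectively:
\begin{enumerate}
\item $\alpha$, where $\alpha\in\F_{q^n}^\times$ has order $N_n$;
\item $\diag(a^{-1},\alpha)$, where $\alpha$ generates $\F_{q^{n-1}}^\times$ and $a=\alpha^{N_{n-1}}$;
\item $\diag\bigl(\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr),\alpha\bigr)$, where $\alpha\in\F_{q^{n-2}}^\times$ has order $N_{n-2}$.
\end{enumerate}
We use the third definition only when $q-1$ divides $n$, in which case $n\geq4$. Otherwise we put $\frakC_3=G$. The first two sets are those of \cite{EV}. Elements with a transvection among their powers are used in a similar way in \cite{EJ}.

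\begin{lemma}\label{density}
Each $\frakC_i$ has density $\gg1/(n^4\log q)$ in $G$.
\end{lemma}

\begin{proof}
Each listed matrix $g$ has minimal polynomial of degree $n$, so its centralizer in $\GL(n,q)$ lies in $\F_q[g]$ and has order at most $q^n$. Its class therefore has density at least $(q-1)/q^n$ in $G$. If $m$ is the prescribed order of $\alpha$, comparing characteristic polynomials shows that there are at least $\varphi(m)/n\gg m/(n^2\log q)$ classes. In the first two cases $m\gg q^{n-1}$. In the third, $q\leq n+1$, so $m\geq q^{n-3}\gg q^{n-1}/n^2$.
\end{proof}

\begin{lemma}\label{generation}
A subgroup $H\leq G$ that meets $\frakC_1$, $\frakC_2$, and $\frakC_3$ is equal to $G$.
\end{lemma}

Claim~\ref{transvection} below uses classical ideas from finite geometry. Producing transvections from homologies is in the spirit of Wagner~\cite{wagner}. The trace computation is the eigenvalue proof (cf.~\cite{HNST}) of Baer's theorem~\cite{baer} that a polarity has an absolute point.

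\begin{proof}
Choose $g_i\in H\cap\frakC_i$. Write $V=\ell\oplus W$, where $W=\F_{q^{n-1}}$ and $g_2=\diag(a^{-1},\alpha)$. Note that $a$ generates $\F_q^\times$. Put $M=N_{n-1}$.

\begin{claim}\label{transitive}
$H$ is transitive on points.
\end{claim}

Every orbit of $\langle g_1\rangle$ on points has size $N_n/z$, where $z\leq q-1$ is the number of scalars in $\langle g_1\rangle$. So the $H$-orbit of $\ell$ has size $jN_n/z$ for some $1\leq j\leq z$. The element $g_2$ fixes $\ell$ and cycles the $M$ points of $V/\ell$, so each of its other orbits on points has size divisible by $M$. Thus $jN_n/z\equiv1\pmod M$. Since $N_n=qM+1$, this gives $j\equiv z\pmod M$. As $z<M$, we conclude that $j=z$.

\begin{claim}\label{transvection}
$H$ contains a transvection.
\end{claim}

If $q-1$ divides $n$, then $g_3^{N_{n-2}}$ is one. Otherwise consider $r=g_2^M$. It acts as $a^{1-n}$ on $\ell$ and as $a$ on $W$, and these scalars are different. For each $H$-conjugate of $r$, call its two eigenspaces its centre and its axis, in that order.

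Suppose that $H$ contains no transvection. If two $H$-conjugates $r',r''$ of $r$ share a centre or an axis, then $h=(r')^{-1}r''$ has determinant $1$ and $h-1$ has rank at most $1$, so $h=1$. By Claim~\ref{transitive}, every point $x$ is therefore the centre of exactly one conjugate $r_x$, and the axes $W_x$ are distinct hyperplanes.

If a point $y$ lies in $W_x$, then $r_x$ fixes $y$, so $r_x$ commutes with $r_y$ by uniqueness. Hence $r_y$ fixes $x$. Since $x\neq y$, this means that $x$ lies in $W_y$. So the matrix $B$ with entries $B_{xy}=1_{y\subset W_x}$ is symmetric. It has zero diagonal and row sums $M$. Two distinct hyperplanes share $N_{n-2}$ points, so
\[
  B^2=q^{n-2}I+N_{n-2}J,
\]
where $J$ is the all-ones matrix. Thus $B$ has eigenvalue $M$ on the constant vectors, and eigenvalues $\pm q^{(n-2)/2}$ on their orthogonal complement. From $\tr B=0$ we deduce that $q^{n-2}$ divides $M^2$. This contradicts $M\equiv1\pmod q$.

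\begin{claim}
$H$ contains every transvection.
\end{claim}

Let $\ell=\langle v\rangle$. The functionals vanishing on $\ell$ are given on $W$ by $\theta_b(x)=\Tr(bx)$, where $b\in\F_{q^{n-1}}$ and $\Tr$ is the trace to $\F_q$. The additive group
\[
  A=\{b\in\F_{q^{n-1}}:t_{v,\theta_b}\in H\}
\]
is nonzero by the first two claims. It is closed under multiplication by $a\alpha$, since $g_2^{-1}t_{v,\theta_b}g_2=t_{v,\theta_{a\alpha b}}$. Now $a\alpha$ has order $M$ modulo $\F_q^\times$, so it lies in no proper subfield and generates $\F_{q^{n-1}}$ as a ring. Hence $A=\F_{q^{n-1}}$, and $H$ contains all transvections with centre $\ell$. By Claim~\ref{transitive} the same holds for every centre, and so $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\geq3$. The statement is asymptotic, so we may ignore the two excluded pairs $(n,q)$. If $\langle\pi,\sigma\rangle\neq G$, then by Lemma~\ref{generation} the coset $\pi\langle\sigma\rangle$ misses some $\frakC_i$. Apply Lemma~\ref{coset} with $K=\langle\sigma\rangle$ and average over $\sigma$. By Lemma~\ref{density} and Theorem~\ref{average},
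\[
  \P(\langle\pi,\sigma\rangle\neq G)\ll(n^4\log q)\,e^{-(2-o(1))\Lambda}.
\]
This is the required bound, since $n^4\log q=e^{o(\Lambda)}$.

Let $n=2$. By Dickson's theorem~\cite[Chapter~3, \S6]{suzuki}, for $q>11$ the maximal subgroups of $\SL(2,q)$ have index at least $q+1$ and form $O(\log q)$ conjugacy classes. A subgroup of index $m$ has at most $m$ conjugates, each of which contains both $\pi$ and $\sigma$ with probability $m^{-2}$. So the probability of failure is $O(q^{-1}\log q)$, which is less than $e^{-2\Lambda}$ for large $q$.
\end{proof}

\begin{thebibliography}{HNST56}

\bibitem[Bae46]{baer}
R.~Baer, \emph{Polarities in finite projective planes}, Bull. Amer. Math. Soc. \textbf{52} (1946), 77--93.

\bibitem[BBS04]{BBS}
L.~Babai, R.~Beals, and \'A.~Seress, \emph{On the diameter of the symmetric group: polynomial bounds}, Proc. 15th ACM--SIAM Symposium on Discrete Algorithms (2004), 1108--1112.

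\bibitem[CK79]{CK}
P.~J. Cameron and W.~M. Kantor, \emph{$2$-transitive and antiflag transitive collineation groups of finite projective spaces}, J. Algebra \textbf{60} (1979), 384--422.

\bibitem[Dix69]{dixon}
J.~D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. \textbf{110} (1969), 199--205.

\bibitem[EJ22]{EJ}
S.~Eberhard and U.~Jezernik, \emph{Babai's conjecture for high-rank classical groups with random generators}, Invent. Math. \textbf{227} (2022), 149--210; arXiv:2005.09990.

\bibitem[EV19]{EV}
S.~Eberhard and S.-C. Virchow, \emph{Random generation of the special linear group}, arXiv:1903.11892 (2019).

\bibitem[FG12]{FG}
J.~Fulman and R.~Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070.

\bibitem[HNST56]{HNST}
A.~J. Hoffman, M.~Newman, E.~G. Straus, and O.~Taussky, \emph{On the number of absolute points of a correlation}, Pacific J. Math. \textbf{6} (1956), 83--96.

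\bibitem[HW08]{HW}
G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem[KL90]{KL}
W.~M. Kantor and A.~Lubotzky, \emph{The probability of generating a finite classical group}, Geom. Dedicata \textbf{36} (1990), 67--87.

\bibitem[LaS74]{LaSe}
V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem[LiS95]{LS95}
M.~W. Liebeck and A.~Shalev, \emph{The probability of generating a finite simple group}, Geom. Dedicata \textbf{56} (1995), 103--113.

\bibitem[LiS96]{LS96}
M.~W. Liebeck and A.~Shalev, \emph{Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky}, J. Algebra \textbf{184} (1996), 31--57.

\bibitem[LST11]{LST}
M.~Larsen, A.~Shalev, and P.~H. Tiep, \emph{The Waring problem for finite simple groups}, Ann. of Math. (2) \textbf{174} (2011), 1885--1950.

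\bibitem[LT24]{LT}
M.~Larsen and P.~H. Tiep, \emph{Uniform character bounds for finite classical groups}, arXiv:2403.09046 (2024).

\bibitem[Suz82]{suzuki}
M.~Suzuki, \emph{Group theory I}, Springer, 1982.

\bibitem[Wag59]{wagner}
A.~Wagner, \emph{On perspectivities of finite projective planes}, Math. Z. \textbf{71} (1959), 113--123.

\end{thebibliography}

\end{document}
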